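\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\wick}[1]{\mathopen{:}\,#1\,\mathclose{:}}

\title{Derivatives of Gaussian multiplicative chaos by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

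\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a logarithmically-correlated Gaussian field in dimension $d$ and let $\gamma\in(-\sqrt{2d},\sqrt{2d})$. Jego proved that every derivative in $\gamma$ of the regularised chaos $\wick{e^{\gamma X_\eps}}$ converges in $L^1$, and that the resulting Taylor series represents the complex chaos in the disc of radius $\sqrt d-|\gamma|/\sqrt2$ about $\gamma$. We give a short proof of this theorem, with convergence in $L^p$ for an explicit $p>1$.

The covariance of $X$ is dominated by that of an explicit stationary field, to which the problem reduces by Jensen's inequality. For that field, we bound the contribution of each frequency shell by interpolating between a first and a second moment. The proof needs no truncation, no stochastic calculus and no decomposition theorem for log-correlated fields.
\end{abstract}

\section{Introduction}

The Gaussian multiplicative chaos (GMC) of a centred log-correlated Gaussian field $X$ is the renormalised exponential $\wick{e^{\gamma X}}$, obtained by smoothing $X$, exponentiating, dividing by the mean and removing the smoothing. For real $\gamma$ it is a random measure, first constructed by Kahane \cite{Kah85}; see \cite{Ber17} for an elementary treatment. Differentiating in $\gamma$, or moving $\gamma$ off the real axis, destroys positivity. Convergence then depends on cancellations, which the methods of the real theory do not see.

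This note gives a short and self-contained proof of the main theorem of Jego \cite{Jeg26}, which covers all the derivatives and the whole complex subcritical phase. The theorem is stated in Section~\ref{SS:main}, earlier proofs are discussed in Section~\ref{SS:context}, and the argument is outlined in Section~\ref{SS:strategy}.

\subsection{Main result}\label{SS:main}

\textbf{Wick renormalisation.}
For a centred real Gaussian variable $N$, $z\in\C$ and $k\ge0$, set
\begin{equation}\label{E:wick}
\wick{e^{zN}} = e^{zN-\frac{z^2}{2}\var(N)},
\qquad
\wick{N^ke^{zN}} = \frac{\partial^k}{\partial z^k}\wick{e^{zN}}.
\end{equation}
The second quantity can also be written with Hermite polynomials, as in \cite{Jeg26}, but we will only use \eqref{E:wick}.

\medskip

Throughout, $X$ is a centred Gaussian field on a domain $D\subset\R^d$ with covariance
\[
C(x,y)=-\log|x-y|+g(x,y),\qquad g\in H^s_{\mathrm{loc}}(D\times D),\quad s>d.
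\]
We fix a smooth function $\varphi:\R^d\to\R$ of integral one, supported in the unit ball and allowed to change sign. We write $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$ and $X_\eps=X*\varphi_\eps$. For $\gamma\in(-\sqrt{2d},\sqrt{2d})$, put
\begin{equation}\label{E:Rp}
R_\gamma=\sqrt d-\frac{|\gamma|}{\sqrt2},
\qquad
p_\gamma=\frac{2\sqrt{2d}}{\sqrt{2d}+|\gamma|}\in(1,2].
\end{equation}

\begin{theorem}\label{T:main}
Let $\gamma\in(-\sqrt{2d},\sqrt{2d})$ and let $f:D\to\R$ be bounded and measurable, with compact support in $D$.
\begin{enumerate}
\item[(i)] For every $k\ge0$, the random variables
\[
I_\eps(k)=\int_D \wick{X_\eps(x)^ke^{\gamma X_\eps(x)}}\,f(x)\dd x
\]
converge in $L^{p_\gamma}$, as $\eps\to0$, to a limit denoted by $\scalar{\wick{X^ke^{\gamma X}},f}$.
\item[(ii)] For every $\gamma'\in\C$ with $|\gamma'-\gamma|<R_\gamma$, we have in $L^{p_\gamma}$
\[
\int_D\wick{e^{\gamma'X_\eps(x)}}\,f(x)\dd x
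=\sum_{k\ge0}\frac{(\gamma'-\gamma)^k}{k!}I_\eps(k)
\xrightarrow[\eps\to0]{}
\sum_{k\ge0}\frac{(\gamma'-\gamma)^k}{k!}\scalar{\wick{X^ke^{\gamma X}},f}.
\]
\item[(iii)] There are $c,\eps_0>0$, depending on $f$ only through its support, such that
\[
\E\big[|I_\eps(k)|^{p_\gamma}\big]^{1/p_\gamma}\le c\,\|f\|_\infty\,(k+1)!\,R_\gamma^{-k},
\qquad k\ge0,\quad \eps\in(0,\eps_0).
\]
\end{enumerate}
\end{theorem}

Since $p_\gamma>1$, the limits also hold in $L^1$, and in that form (i) and (ii) are \cite[Theorem~1.1]{Jeg26}. The counterpart of (iii) there is an $L^1$ bound of order $k!\,r^{-k}$ for each $r<R_\gamma$.

\medskip

\noindent\textbf{Consequences.}
The union of the discs $\{|\gamma'-\gamma|<R_\gamma\}$ is the eye-shaped subcritical domain of complex GMC. By (iii), the limiting series in (ii) almost surely has radius of convergence at least $R_\gamma$. The series with rational centres agree on overlaps, so they define a holomorphic version of the chaos on the whole domain. The proof also shows that the limits do not depend on $\varphi$; see Remark~\ref{R:universality}.

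\subsection{Context}\label{SS:context}

The classical approach to complex martingales of this type is due to Biggins \cite{Big92}, for branching random walks. One shows that the increments decay exponentially in $L^p$ for some $p\in(1,2]$, and then applies Cauchy's formula. Barral, Jin and Mandelbrot \cite{BJM10} developed such estimates for a large class of multiplicative martingales. Junnila, Saksman and Webb \cite{JSW19} used them to continue GMC analytically for the fields considered here. To do so, they proved that $X$ is locally the sum of an almost $*$-scale invariant field and an independent H\"older continuous field.

For convolution approximations, Lacoin \cite{Lac22} proved convergence throughout the subcritical phase by a truncated second moment method. He later gave a shorter proof, with convergence in $L^p$, based on the Burkholder--Davis--Gundy inequality \cite[Section~4]{Lac23}. Combining that proof with Cauchy's formula is the shortest route to the convergence of the derivatives that we know of in the literature. Jego \cite{Jeg26} works with the derivatives directly. His proof uses truncated second and higher moments of Hermite polynomials, and an induction over scales for the part removed by the truncation. All these proofs reach general fields through the decomposition theorem of \cite{JSW19}. On the circle, Guo \cite{Guo26} recently used $L^p$ estimates for finite-range increments, passing between two particular covariances by adding independent smooth fields.

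We keep Biggins' scheme, and the exponent \eqref{E:kappa} below is the familiar one from these works. We change two things.

First, the decomposition theorem is replaced by an inequality between covariances, which follows from Cauchy--Schwarz in Fourier space. The idea of absorbing $g$ into the covariance of a continuous field comes from \cite{JSW19}, but we need only an upper bound. The transfer from the larger covariance to the smaller one is the standard conditional expectation identity behind Kahane's martingale, or equivalently the contractivity of second quantisation \cite[Chapter~4]{Jan97}.

Second, the increments are estimated by Riesz--Thorin interpolation instead of a martingale inequality. This requires no independence in space, so we may cut the field sharply in frequency. One estimate then covers all scales, both above and below $\eps$.

\begin{remark}
One aim of \cite{Jeg26} is a method that uses only real quantities and may extend to non-Gaussian fields. Our proof uses complex parameters and Gaussianity, and does not serve that aim. Unlike \cite{Lac23}, it does not reach the boundary of the subcritical phase.
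\end{remark}

\subsection{Strategy}\label{SS:strategy}

For $z=\alpha+i\beta$ and $p\in[1,2]$, let
\begin{equation}\label{E:kappa}
\kappa_p(z)=d\Big(1-\frac1p\Big)-\frac{(p-1)\alpha^2+\beta^2}{2}.
\end{equation}
The proof has three steps.
\begin{itemize}
\item \textbf{Step 1} (interpolation). Let $Y$ be a stationary log-correlated field, and let $V_n$ be its component with frequencies of order $e^n$. The linear map
\[
h\longmapsto\int h(x)\big(\wick{e^{zV_n(x)}}-1\big)\dd x
\]
has norm $O(1)$ on $L^1$ and $O(e^{-dn/2})$ on $L^2$, hence $O(e^{-dn(1-1/p)})$ on $L^p$. Taking for $h$ the Wick exponential of the lower frequencies, we find that $V_n$ changes the chaos by $O(e^{-\kappa_p(z)n})$ in $L^p$.
\item \textbf{Step 2} (comparison). For a suitable $Y$, the covariance of $X$ is at most that of $Y$, as a quadratic form. The chaos of $X$ is then a conditional expectation of the chaos of $Y$, and inherits its bounds and its convergence.
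\item \textbf{Step 3} (Cauchy's formula). The exponent $\kappa_{p_\gamma}$ is positive on the whole disc $|z-\gamma|<R_\gamma$. Integrating over circles in this disc controls all the derivatives.
\end{itemize}

\subsection{Organisation}

Section~\ref{S:setup} defines the stationary field and states the result for it, Theorem~\ref{T:reference}. Section~\ref{S:prelim} contains three elementary lemmas. Step~1 is carried out in Section~\ref{S:reference}, and Steps~2 and~3 in Section~\ref{S:main}.

\section{Setup}\label{S:setup}

We fix $f$ as in Theorem~\ref{T:main} and let $K$ be its support. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$ and $\|\cdot\|_{L^p}$ for norms with respect to Lebesgue measure. For a continuous centred Gaussian field $U$ on $K$, let
\[
M_z(U)=\int_K f(x)\,\wick{e^{zU(x)}}\dd x,\qquad z\in\C.
\]
This is almost surely an entire function of $z$. Every field to which we apply $M_z$ has a smooth covariance near $K$, and we always take its continuous version.

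Our Fourier convention is $\hat h(\xi)=\int e^{-i\xi\cdot x}h(x)\dd x$. Let $\nu\ge0$ be even and integrable. A centred Gaussian field $V$ on $\R^d$ has \emph{spectral density} $\nu$ if its covariance is $\Gamma_\nu(x-y)$, where $\Gamma_\nu(x)=\int e^{i\xi\cdot x}\nu(\xi)\dd\xi$. In that case $\var V(x)=\|\nu\|_{L^1}$, and for every integrable $h:\R^d\to\C$,
\begin{equation}\label{E:spectral}
\iint h(x)\overline{h(y)}\,\Gamma_\nu(x-y)\dd x\dd y=\int|\hat h(\xi)|^2\nu(\xi)\dd\xi.
\end{equation}

\noindent\textbf{The reference field.}
Let $\omega=2\pi^{d/2}/\Gamma(d/2)$ be the area of the unit sphere of $\R^d$. Given $A>0$, to be chosen in Lemma~\ref{L:domination}, define
\begin{equation}\label{E:rho}
\rho(\xi)=\frac{\mathbf 1_{|\xi|\ge1}}{\omega|\xi|^d}+\frac{A}{(1+|\xi|^2)^{s/2}}.
\end{equation}
The second term is integrable because $s>d$. Split the frequencies into the shells
\[
S_0=\{|\xi|<1\},\qquad S_n=\{e^{n-1}\le|\xi|<e^n\},\quad n\ge1,
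\]
and let $V_n$, $n\ge0$, be independent fields with spectral densities $\rho\mathbf 1_{S_n}$. For real $h\in C_c^\infty(\R^d)$, set $\scalar{Y,h}=\sum_{n\ge0}\int V_nh$. By \eqref{E:spectral}, the series converges in $L^2$ and
\[
\var\scalar{Y,h}=\int|\hat h|^2\rho.
\]
For $\eps\in(0,1)$, the field $Y_\eps=Y*\varphi_\eps$ has spectral density $\rho_\eps(\xi)=|\hat\varphi(\eps\xi)|^2\rho(\xi)$. We also write
\[
V_{n,\eps}=V_n*\varphi_\eps,\qquad Y_{n,\eps}=V_{0,\eps}+\dots+V_{n,\eps},\qquad Y_{-1,\eps}=0.
\]
The fields $V_{n,\eps}$, $n\ge0$, are independent, with spectral densities $\rho_\eps\mathbf 1_{S_n}$.

The letter $c$ denotes finite constants that may change from line to line. They depend only on $d,s,A,\varphi,K$ and, in Section~\ref{S:main}, on $g$ and $\gamma$.

\begin{theorem}\label{T:reference}
Let $p\in(1,2]$ and $z\in\C$ satisfy $\kappa_p(z)>0$. As $\eps\to0$, $M_z(Y_\eps)$ converges in $L^p$ to a limit that does not depend on $\varphi$. Moreover,
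\begin{equation}\label{E:reference}
\sup_{\eps\in(0,1)}\|M_z(Y_\eps)\|_p\le c\,\|f\|_\infty\Big(1+\frac1{\kappa_p(z)}\Big).
\end{equation}
\end{theorem}

\section{Preliminaries}\label{S:prelim}

\subsection{Wick exponentials}

Let $(N,N')$ be a centred Gaussian vector, $z=\alpha+i\beta$ and $p\ge1$. The Gaussian Laplace transform gives $\E[\wick{e^{zN}}]=1$ and
\begin{gather}
\big\|\wick{e^{zN}}\big\|_p=\exp\Big(\frac{(p-1)\alpha^2+\beta^2}{2}\var(N)\Big),\label{E:wick_p}\\
\E\big[\wick{e^{zN}}\;\overline{\wick{e^{zN'}}}\big]=e^{|z|^2\E[NN']}.\label{E:wick_2}
\end{gather}
If $N$ and $N'$ are independent, then
\begin{equation}\label{E:wick_product}
\wick{e^{z(N+N')}}=\wick{e^{zN}}\cdot\wick{e^{zN'}}.
\end{equation}

\begin{lemma}\label{L:continuity}
Let $U,U_1,U_2,\dots$ be jointly Gaussian, centred, continuous fields on $K$ such that $\sup_{x\in K}\|U_j(x)-U(x)\|_2\to0$. Then $M_z(U_j)\to M_z(U)$ in $L^2$ for every $z\in\C$.
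\end{lemma}

\begin{proof}
By \eqref{E:wick_2},
\[
\big\|\wick{e^{zU_j(x)}}-\wick{e^{zU(x)}}\big\|_2^2
=e^{|z|^2\E[U_j(x)^2]}+e^{|z|^2\E[U(x)^2]}-2e^{|z|^2\E[U_j(x)U(x)]}.
\]
The three moments on the right are bounded and differ by $o(1)$, uniformly on $K$. So the left side tends to $0$ uniformly, and Minkowski's inequality concludes.
\end{proof}

\subsection{Basic properties of the reference field}

\begin{lemma}\label{L:variance}
For all $n\ge0$, $\eps\in(0,1)$ and $x\in\R^d$,
\[
\sup_{S_n}\rho_\eps\le ce^{-dn},\qquad \var V_{n,\eps}(x)\le c,\qquad \var Y_{n,\eps}(x)\le n+c.
\]
\end{lemma}

\begin{proof}
The first two bounds hold because $\hat\varphi$ is bounded, $\rho(\xi)\le c(1+|\xi|)^{-d}$, and $S_n$ has volume at most $ce^{dn}$. For the third, note that $\hat\varphi$ is Lipschitz, equals $1$ at the origin and vanishes at infinity. Hence $|\hat\varphi(\xi)|^2\le1+c|\xi|\mathbf 1_{|\xi|\le a}$ for some $a=a(\varphi)$, and
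\[
\var Y_{n,\eps}(x)=\int_{|\xi|<e^n}\rho_\eps
\le\int_{|\xi|<e^n}\rho+c\eps\int_{|\xi|\le a/\eps}|\xi|^{1-d}\dd\xi\le n+c.
\]
In the last step we used that the first term of \eqref{E:rho} has integral exactly $n$ over $\{|\xi|<e^n\}$.
\end{proof}

\subsection{An elementary inequality}

\begin{lemma}\label{L:disc}
For all $\gamma\in(-\sqrt{2d},\sqrt{2d})$ and $z\in\C$, we have $2\kappa_{p_\gamma}(z)\ge R_\gamma^2-|z-\gamma|^2$.
\end{lemma}

\begin{proof}
Since $\kappa_p(-z)=\kappa_p(z)$, we may assume that $\gamma\ge0$. With $q=\sqrt{2d}$ and $p=p_\gamma$,
\[
R_\gamma^2=\frac{(q-\gamma)^2}{2},\qquad 2d\Big(1-\frac1p\Big)=\frac{q(q-\gamma)}2,\qquad 2-p=\frac{2\gamma}{q+\gamma}.
\]
Expanding both sides then shows that
\[
2\kappa_p(z)=R_\gamma^2-|z-\gamma|^2+(2-p)\Big(\alpha-\frac{q+\gamma}{2}\Big)^2,
\]
and the last term is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{T:reference}}\label{S:reference}

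The theorem follows from an estimate on the contribution of a single shell,
\[
\Delta_{n,\eps}=M_z(Y_{n,\eps})-M_z(Y_{n-1,\eps}).
\]

\begin{proposition}[One shell]\label{P:shell}
For all $p\in[1,2]$, $|z|\le\sqrt{2d}$, $n\ge0$ and $\eps\in(0,1)$,
\[
\|\Delta_{n,\eps}\|_p\le c\,\|f\|_\infty\,e^{-\kappa_p(z)n}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:reference}, assuming Proposition \ref{P:shell}]
The condition $\kappa_p(z)>0$ reads $\alpha^2+\beta^2/(p-1)<2d/p$. It implies $|z|<\sqrt{2d}$, so the proposition applies.

For fixed $\eps$, the variance of $Y_\eps(x)-Y_{n,\eps}(x)$ is $\int_{|\xi|\ge e^n}\rho_\eps$, which tends to $0$ as $n\to\infty$. By Lemma~\ref{L:continuity},
\begin{equation}\label{E:telescope}
M_z(Y_\eps)=\int f+\sum_{n\ge0}\Delta_{n,\eps}\qquad\text{in }L^2.
\end{equation}
Summing the bounds of Proposition~\ref{P:shell} gives \eqref{E:reference}.

For fixed $n$, the variance of $Y_{n,\eps}(x)-(V_0+\dots+V_n)(x)$ is $\int_{|\xi|<e^n}|\hat\varphi(\eps\xi)-1|^2\rho(\xi)\dd\xi$, which tends to $0$ as $\eps\to0$. By Lemma~\ref{L:continuity} again, each $\Delta_{n,\eps}$ converges in $L^2$, hence in $L^p$, to a limit that does not involve $\varphi$. The bound of Proposition~\ref{P:shell} is summable and uniform in $\eps$, so we may pass to the limit term by term in \eqref{E:telescope}.
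\end{proof}

We will use the following case of the Riesz--Thorin theorem \cite[Theorem~1.1.1]{BL76}. Suppose that a linear map between spaces of complex-valued functions on $\sigma$-finite measure spaces has norm at most $a_1$ from $L^1$ to $L^1$, and at most $a_2$ from $L^2$ to $L^2$. Then, for $p\in[1,2]$, its norm from $L^p$ to $L^p$ is at most $a_1^{2/p-1}a_2^{2-2/p}$.

\begin{proof}[Proof of Proposition \ref{P:shell}]
Write $V=V_{n,\eps}$ and $\nu=\rho_\eps\mathbf 1_{S_n}$. By Lemma~\ref{L:variance}, $\|\nu\|_{L^1}\le c$ and $\|\nu\|_{L^\infty}\le ce^{-dn}$. For a deterministic integrable function $h:K\to\C$, extended by zero, define the random variable
\[
Th=\int_K h(x)\big(\wick{e^{zV(x)}}-1\big)\dd x.
\]

\noindent\textbf{First moment.} The triangle inequality and \eqref{E:wick_p} give $\|Th\|_1\le c\|h\|_{L^1}$.

\smallskip

\noindent\textbf{Second moment.} Let $\nu^{*m}$ be the $m$-fold convolution of $\nu$. Then $\Gamma_\nu^m=\Gamma_{\nu^{*m}}$, and
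\[
\|\nu^{*m}\|_{L^\infty}\le\|\nu\|_{L^\infty}\|\nu\|_{L^1}^{m-1}\le c^me^{-dn},\qquad m\ge1.
\]
By \eqref{E:wick_2}, \eqref{E:spectral} and Plancherel's identity,
\begin{align*}
\|Th\|_2^2
&=\iint h(x)\overline{h(y)}\big(e^{|z|^2\Gamma_\nu(x-y)}-1\big)\dd x\dd y\\
&=\sum_{m\ge1}\frac{|z|^{2m}}{m!}\int|\hat h|^2\,\nu^{*m}
\;\le\; ce^{-dn}\|h\|_{L^2}^2.
\end{align*}

\noindent\textbf{Interpolation.} The Riesz--Thorin theorem now gives
\begin{equation}\label{E:interpolation}
\|Th\|_p\le ce^{-dn(1-1/p)}\|h\|_{L^p}.
\end{equation}
The field $Y_{n-1,\eps}$ is independent of $V$, so by \eqref{E:wick_product} we have $\Delta_{n,\eps}=Th$ with $h=f\,\wick{e^{zY_{n-1,\eps}}}$. Apply \eqref{E:interpolation} conditionally on $Y_{n-1,\eps}$, and then use \eqref{E:wick_p} and Lemma~\ref{L:variance}:
\begin{align*}
\|\Delta_{n,\eps}\|_p
&\le ce^{-dn(1-1/p)}\Big(\int_K|f(x)|^p\,\E\big[|\wick{e^{zY_{n-1,\eps}(x)}}|^p\big]\dd x\Big)^{1/p}\\
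&\le c\,\|f\|_\infty\,e^{-dn(1-1/p)}\,e^{n((p-1)\alpha^2+\beta^2)/2}
= c\,\|f\|_\infty\,e^{-\kappa_p(z)n}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Fix $\eps_0\in(0,1)$ such that $K'=\{x:\operatorname{dist}(x,K)\le2\eps_0\}$ is contained in $D$. Let $\mathcal D$ be the space of real smooth functions supported in $K'$.

\subsection{Comparison with the reference field}

The next lemma is the only place where the form of the covariance of $X$ is used.

\begin{lemma}\label{L:domination}
If $A$ is large enough, then $\var\scalar{X,h}\le\var\scalar{Y,h}$ for all $h\in\mathcal D$.
\end{lemma}

\begin{proof}
Let $L(x)=\frac12\int_1^\infty e^{-t|x|^2}\frac{\mathrm dt}{t}$. Frullani's formula
\[
-\log|x|=\frac12\int_0^\infty\big(e^{-t|x|^2}-e^{-t}\big)\frac{\mathrm dt}{t}
\]
shows that $-\log|x|-L(x)$ extends to a smooth function on $\R^d$. Take $\chi\in C_c^\infty(D)$ equal to $1$ on $K'$. Then $G(x,y)=\chi(x)\chi(y)(C(x,y)-L(x-y))$ belongs to $H^s(\R^{2d})$, and for $h\in\mathcal D$,
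\begin{equation}\label{E:two_terms}
\var\scalar{X,h}=\iint L(x-y)h(x)h(y)\dd x\dd y+\iint G(x,y)h(x)h(y)\dd x\dd y.
\end{equation}

The covariance $e^{-t|x-y|^2}$ has spectral density $(4\pi t)^{-d/2}e^{-|\xi|^2/(4t)}$. By \eqref{E:spectral}, the first term of \eqref{E:two_terms} therefore equals $\int|\hat h|^2\ell$, where
\[
\ell(\xi)=\frac12\int_1^\infty(4\pi t)^{-d/2}e^{-|\xi|^2/(4t)}\frac{\mathrm dt}{t}
\le\min\Big(1,\frac{1}{\omega|\xi|^d}\Big).
\]
The first bound comes from dropping the exponential. The second comes from extending the integral to $(0,\infty)$ and substituting $u=|\xi|^2/(4t)$.

For the second term of \eqref{E:two_terms}, we use Cauchy--Schwarz in Fourier space and the inequality $(1+|\xi|^2+|\eta|^2)^2\ge(1+|\xi|^2)(1+|\eta|^2)$. They show that this term is at most
\[
c_d\|G\|_{H^s}\Big(\iint\frac{|\hat h(\xi)|^2|\hat h(\eta)|^2}{(1+|\xi|^2+|\eta|^2)^{s}}\dd\xi\dd\eta\Big)^{1/2}
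\le c_d\|G\|_{H^s}\int\frac{|\hat h(\xi)|^2}{(1+|\xi|^2)^{s/2}}\dd\xi,
\]
where $c_d$ depends only on $d$. Hence $\var\scalar{X,h}\le\int|\hat h|^2\rho$ as soon as $A\ge2^{s/2}+c_d\|G\|_{H^s}$.
\end{proof}

We fix such an $A$ from now on.

\begin{lemma}\label{L:jensen}
For all $z\in\C$, $p\ge1$ and $\eps,\delta\in(0,\eps_0)$,
\[
\|M_z(X_\eps)\|_p\le\|M_z(Y_\eps)\|_p,
\qquad
\|M_z(X_\eps)-M_z(X_\delta)\|_p\le\|M_z(Y_\eps)-M_z(Y_\delta)\|_p.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:domination}, the covariance of $Y$ minus that of $X$ is a positive semidefinite bilinear form on $\mathcal D$. On an extension of the probability space, let $Z$ be a centred Gaussian process indexed by $\mathcal D$, independent of $X$, with this covariance. Put $Z_\eps(x)=\scalar{Z,\varphi_\eps(x-\cdot)}$. On $K$, the pair $(X_\eps+Z_\eps,X_\delta+Z_\delta)$ has the same law as $(Y_\eps,Y_\delta)$. By \eqref{E:wick_product} and $\E[\wick{e^{zZ_\eps(x)}}]=1$,
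\[
\E\big[M_z(X_\eps+Z_\eps)\,\big|\,X\big]=M_z(X_\eps),
\]
and the same holds for $\delta$. Both inequalities follow from Jensen's inequality.
\end{proof}

\subsection{Cauchy's formula}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $p=p_\gamma$ and $R=R_\gamma$, and let $r\in(0,R)$. On the circle $|z-\gamma|=r$, Lemma~\ref{L:disc} gives $\kappa_p(z)\ge R(R-r)/2$. By Theorem~\ref{T:reference} and Lemma~\ref{L:jensen}, for every $z$ on this circle,
\begin{equation}\label{E:circle}
\sup_{\eps<\eps_0}\|M_z(X_\eps)\|_p\le\frac{c\,\|f\|_\infty}{R-r}
\qquad\text{and}\qquad
\lim_{\eps,\delta\to0}\|M_z(X_\eps)-M_z(X_\delta)\|_p=0.
\end{equation}
By \eqref{E:wick}, $I_\eps(k)$ is the $k$-th derivative at $\gamma$ of the entire function $z\mapsto M_z(X_\eps)$. Thus
\begin{equation}\label{E:cauchy}
I_\eps(k)=\frac{k!}{2\pi r^k}\int_0^{2\pi}M_{\gamma+re^{i\theta}}(X_\eps)\,e^{-ik\theta}\dd\theta.
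\end{equation}
Minkowski's inequality, \eqref{E:circle} and bounded convergence in $\theta$ show that $\|I_\eps(k)-I_\delta(k)\|_p\to0$ as $\eps,\delta\to0$. This proves (i).

Likewise, \eqref{E:circle} and \eqref{E:cauchy} give $\|I_\eps(k)\|_p\le c\|f\|_\infty\,k!\,r^{-k}/(R-r)$. Choose $r=R\,\frac{k+1}{k+2}$, so that $r^{-k}\le eR^{-k}$ and $R-r=R/(k+2)$. This proves (iii).

Finally, the equality in (ii) is the Taylor expansion of $z\mapsto M_z(X_\eps)$ about $\gamma$. By (iii), its $k$-th term has $L^p$ norm at most $c\|f\|_\infty(k+1)(|\gamma'-\gamma|/R)^k$, uniformly in $\eps$. These bounds are summable and each term converges by (i), so we may pass to the limit term by term. This proves (ii).
\end{proof}

\begin{remark}\label{R:universality}
The proof of Lemma~\ref{L:jensen} is unchanged if the scales $\eps$ and $\delta$ use two different mollifiers. Since the limit in Theorem~\ref{T:reference} does not depend on $\varphi$, neither does the limit of $M_z(X_\eps)$. By \eqref{E:cauchy}, the same is true of $\scalar{\wick{X^ke^{\gamma X}},f}$.
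\end{remark}

\begin{thebibliography}{BJM10}

\bibitem[Ber17]{Ber17}
N.~Berestycki.
An elementary approach to Gaussian multiplicative chaos.
\emph{Electron. Commun. Probab.}, 22, paper no.~27, 2017.

\bibitem[Big92]{Big92}
J.~D. Biggins.
Uniform convergence of martingales in the branching random walk.
\emph{Ann. Probab.}, 20(1):137--151, 1992.

\bibitem[BJM10]{BJM10}
J.~Barral, X.~Jin and B.~Mandelbrot.
Uniform convergence for complex $[0,1]$-martingales.
\emph{Ann. Appl. Probab.}, 20(4):1205--1218, 2010.

\bibitem[BL76]{BL76}
J.~Bergh and J.~L\"ofstr\"om.
\emph{Interpolation Spaces: An Introduction}.
Springer, 1976.

\bibitem[Guo26]{Guo26}
F.~Guo.
The Fourier dimension conjecture for complex Gaussian multiplicative chaos on the circle.
arXiv:2611.15733, 2026.

\bibitem[Jan97]{Jan97}
S.~Janson.
\emph{Gaussian Hilbert Spaces}.
Cambridge University Press, 1997.

\bibitem[Jeg26]{Jeg26}
A.~Jego.
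Derivatives of Gaussian multiplicative chaos.
arXiv:2601.19614, 2026.

\bibitem[JSW19]{JSW19}
J.~Junnila, E.~Saksman and C.~Webb.
Decompositions of log-correlated fields with applications.
\emph{Ann. Appl. Probab.}, 29(6):3786--3820, 2019.

\bibitem[Kah85]{Kah85}
J.-P. Kahane.
Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec}, 9(2):105--150, 1985.

\bibitem[Lac22]{Lac22}
H.~Lacoin.
A universality result for subcritical complex Gaussian multiplicative chaos.
\emph{Ann. Appl. Probab.}, 32(1):269--293, 2022.

\bibitem[Lac23]{Lac23}
H.~Lacoin.
Convergence for complex Gaussian multiplicative chaos on phase boundaries.
arXiv:2301.05274, 2023.

\end{thebibliography}

\end{document}
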